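\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Cox rings of Mori dream K3 surfaces]{Cox rings of Mori dream K3 surfaces of Picard number at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

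\begin{document}
\begin{abstract}
We determine minimal generators of the Cox ring for every member of the
$78$ families of complex K3 surfaces with finite automorphism group and
Picard number at least five. In non-ample degrees the number of
generators is given by a formula in the Picard lattice, valid on all
projective K3 surfaces. In ample degrees we obtain a complete list.
Ample generators occur on the double covers of del Pezzo surfaces, in one
further family of double planes, and in two more families exactly when
the tritangent lines of the branch sextic are concurrent. The other
seventy families have none.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A K3 surface of Picard number $\rho\ge3$ has finitely generated Cox ring
if and only if its automorphism group is finite \cite{AHL10}. These Mori
dream K3 surfaces form $118$ families: $26$ with $\rho=3$, $14$ with
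$\rho=4$, and $78$ with $\rho\ge5$; see \cite{Nik83,Rou22}. The problem of
finding generators of their Cox rings has been studied one Picard number
at a time. After the results of \cite{AHL10,Ott13} for $\rho=2$,
generating degrees were computed for $\rho=3$ in \cite{ACL21} and for
$\rho=4$ in \cite{ACR23}, with minimality proved in most cases. For
$\rho\ge5$, the paper \cite{AHL10} treats double covers of del Pezzo
surfaces and general surfaces with a non-symplectic involution and
$\rho=5$. Beyond these cases one has the general bound of \cite{ACL21}:
apart from one special type, a nef generator degree is a sum of at most
three elements of the Hilbert basis of the nef cone. This bound does not
say which degrees occur.

We determine the degrees and multiplicities of the minimal generators for
all $78$ families with $\rho\ge5$. The surface is never assumed to be
general in its family. The answer has two parts, a formula for the
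non-ample degrees and a short list for the ample ones.

We work over $\C$, and $X$ denotes a projective K3 surface. Let
\[
 R=\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D)
\]
be its Cox ring \cite{ADHL15}, and let $R_+$ be the sum of the components
of nonzero degree. Every minimal homogeneous generating set has exactly
\[
 \mu(D)=\dim\,(R_+/R_+^2)_D
\]
elements of degree $D$. A \emph{$(-2)$-curve} is a smooth rational curve,
and an \emph{elliptic pencil} is the fiber class of a genus one
fibration.

The hyperbolic plane is denoted by $U$, and $L(m)$ is the lattice $L$
with its form multiplied by $m$. Root lattices $W$ are negative definite,
and on $W_\R$ we write $\langle v,w\rangle=-v\cdot w$ and
$|v|^2=\langle v,v\rangle$. The \emph{alcove} of $W$ is defined by
$\langle v,\alpha\rangle\ge0$ for the simple roots $\alpha$ and
$\langle v,\theta\rangle\le1$ for the highest roots $\theta$ of the
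irreducible summands. Let $\delta(W)$ be the maximum of $|v|^2$ on the
alcove. It is additive in $W$, and
\begin{gather*}
 \delta(A_{n-1})=\frac{\lfloor n^2/4\rfloor}{n},\qquad
 \delta(D_n)=\frac n4,\\
 \delta(E_6)=\frac43,\qquad \delta(E_7)=\frac32,\qquad \delta(E_8)=1.
\end{gather*}
We use Nikulin's classification in the following form, which is read off
from the list of the $78$ lattices in \cite{Nik83,Rou22}.

\begin{theorem}[Nikulin]\label{thm:nikulin}
Suppose that $\Aut(X)$ is finite and $\rho\ge5$. Then $\Pic(X)$ is of at
least one of the following types.
\begin{enumerate}
\item[(I)] It is $U\oplus W$ for a root lattice $W$ with $\delta(W)\le2$.
\item[(II)] Its discriminant group is $(\Z/2)^a$, where $\rho+a$ is even
and at most $20$. Here $a=\rho$ only for $U(2)\oplus A_1^{\rho-2}$ with
$\rho\le9$, and $a=\rho-2$ only for $U(2)\oplus D_4$ and for
$U\oplus A_1^{\rho-2}$ with $\rho\le10$.
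\item[(III)] It is one of the seven lattices
\begin{gather*}
 \langle4\rangle\oplus D_4,\qquad \langle8\rangle\oplus D_4,\qquad
 U(4)\oplus D_4,\\
 \langle16\rangle\oplus D_4,\qquad U(3)\oplus A_2^2,\qquad
 \langle6\rangle\oplus A_2^2,\qquad U(4)\oplus A_1^3.
\end{gather*}
\end{enumerate}
\end{theorem}

We begin with the non-ample degrees, for which no hypothesis on $X$ is
needed. For a $(-2)$-curve $S$ put
\begin{align*}
 M_S&=\{N\in\Pic(X): N\text{ is nef and }N\cdot S=0\},\\
 \mathcal J_S&=\{2F+S: F\text{ is an elliptic pencil and }F\cdot S=1\}
 \subset M_S.
\end{align*}

\begin{definition}\label{def:P}
Let $P_S\subset\Pic(X)$ be the monoid generated by
$M_S\setminus\mathcal J_S$ and by the $(-2)$-curves disjoint from $S$. We
write $\mathcal G_S$ for its minimal generating set, that is, for the set
of nonzero elements which do not split into two nonzero elements of
$P_S$.
\end{definition}

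This is the K3 version of a monoid that Laface and Li \cite{LL26} attach
to the zero section of an elliptic surface of Kodaira dimension one.

\begin{theorem}\label{thm:boundary}
Let $D\ne0$ be an effective class on a projective K3 surface, and suppose
that $D$ is not ample.
\begin{enumerate}
\item If $D$ is not nef, then $\mu(D)=1$ when $D$ is the class of a
$(-2)$-curve, and $\mu(D)=0$ otherwise.
\item If $D$ is nef and $D^2=0$, then $\mu(D)=\max\{0,2-s\}$ when $D$ is
an elliptic pencil with $s$ reducible fibers, and $\mu(D)=0$ otherwise.
\item If $D$ is nef and $D^2>0$, let $S$ be any $(-2)$-curve with
$D\cdot S=0$. Then $\mu(D)=1$ when $D\in\mathcal G_S$, and $\mu(D)=0$
otherwise.
\end{enumerate}
\end{theorem}

On a Mori dream surface, $\mathcal G_S$ is found by a finite computation
in the Picard lattice. Let $\mathcal Q$ be the set of elements of the
Hilbert basis of $M_S$ that lie outside $\mathcal J_S$. Then $P_S$ is
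generated by the $(-2)$-curves disjoint from $S$ and the classes
\begin{equation}\label{eq:list}
 Q,\quad Q+J,\quad J+J',\quad J+J'+J''
 \qquad(Q\in\mathcal Q,\ \ J,J',J''\in\mathcal J_S).
\end{equation}
One obtains $\mathcal G_S$ by discarding the generators that are sums of
others.

Our main result describes the ample degrees. For the last four lattices
of type~(III) we show that $X$ carries an ample class $H$ with $H^2=2$.
It presents $X$ as a double plane branched along a smooth sextic.

\begin{theorem}\label{thm:ample}
Suppose that $\Aut(X)$ is finite and $\rho\ge5$, and let $D$ be ample.
Then $\mu(D)=0$, with exactly the following exceptions.
\begin{enumerate}
\item $\Pic(X)\cong U(2)\oplus A_1^{\rho-2}$, so that $X$ is a double
cover of a del Pezzo surface of degree $10-\rho$, and $D$ is the class of
the ramification curve. Then $\mu(D)=1$ for $\rho\le8$ and $\mu(D)=3$ for
$\rho=9$.
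\item $\Pic(X)\cong U(4)\oplus A_1^3$ and $D=H$. Then $\mu(D)=3$.
\item $\Pic(X)\cong\langle6\rangle\oplus A_2^2$ or $U(3)\oplus A_2^2$,
the four, respectively six, tritangent lines of the branch sextic are
concurrent, and $D=H$. Then $\mu(D)=1$.
\end{enumerate}
\end{theorem}

Case~(1) is due to Artebani, Hausen and Laface \cite{AHL10}. The
concurrency in case~(3) does occur; see Remark~\ref{rem:concurrent}.
The two theorems together give the generators.

\begin{corollary}\label{cor:main}
Let $X$ be a Mori dream K3 surface with $\rho\ge5$. The following
sections generate $\Cox(X)$ minimally:
\begin{enumerate}
\item an equation of each $(-2)$-curve;
\item $2-s$ general sections of each elliptic pencil with $s<2$ reducible
fibers;
\item one general section of each class of positive square in
$\bigcup_S\mathcal G_S$;
\item $\mu(D)$ general sections of the ample class $D$, in the cases
listed in Theorem~\ref{thm:ample}.
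\end{enumerate}
In particular, apart from the single generator in
Theorem~\ref{thm:ample}(3), the degrees and their multiplicities depend
only on the Picard lattice.
\end{corollary}

For example, there are $23$ minimal generators when
$\Pic(X)\cong U\oplus E_8^2$, and $27$ when
$\Pic(X)\cong U(4)\oplus A_1^3$. We do not tabulate the sets
$\mathcal G_S$ for the other lattices, and we do not study relations.
Two problems therefore remain.

\begin{problem}
\begin{enumerate}
\item Find the degrees of the minimal relations among the generators of
Corollary~\ref{cor:main}.
\item Describe the ample classes with $\mu(D)\ne0$ on K3 surfaces with
infinite automorphism group.
\end{enumerate}
\end{problem}

Section~\ref{sec:boundary} proves Theorem~\ref{thm:boundary} and collects
criteria for the vanishing of $\mu(D)$. Section~\ref{sec:types} treats
the lattices of types (I) and~(II), and Section~\ref{sec:seven} treats
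type~(III) and completes the proof of Theorem~\ref{thm:ample}. The two
examples are worked out in Section~\ref{sec:examples}. No computer
calculations are used.

\section{Non-ample degrees and restriction to curves}\label{sec:boundary}
\subsection{Linear systems on K3 surfaces}
We write $H^i(L)$ for $H^i(X,\OO_X(L))$, and $s_B$ for an equation of an
effective divisor $B$. The following facts are standard; see
\cite{SD74}, \cite{Kov94} and \cite[Chapters 2 and 8]{Huy16}.
\begin{enumerate}
\item[(F1)] If $L\ne0$ is nef, then either $L^2>0$ and $H^1(L)=0$, or
$L=nF$ for an elliptic pencil $F$. In the second case $h^1(L)=n-1$ and
$H^0(L)=\Sym^nH^0(F)$.
\item[(F2)] A nef class is base point free unless it is $nF+S$, where
$n\ge2$, $F$ is an elliptic pencil, and $S$ is a $(-2)$-curve with
$F\cdot S=1$. In that case $|nF+S|=|nF|+S$.
\item[(F3)] If $\Delta$ is a $(-2)$-curve and $L\cdot\Delta=-1$, then
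$H^1(L)\cong H^1(L-\Delta)$.
\item[(F4)] If $|L|$ contains a reduced connected curve, then $H^1(L)=0$.
\item[(F5)] If $\rho\ge3$ and $X$ contains a $(-2)$-curve, then a class
is nef if it has nonnegative degree on every $(-2)$-curve. On any K3
surface, a nef class of positive square is ample unless it is orthogonal
to a $(-2)$-curve.
\end{enumerate}

\begin{lemma}\label{lem:complete}
Let $\Sigma$ be a set of $(-2)$-curves. Suppose that $x^2\ge0$ for every
class $x$ having nonnegative degree on all members of $\Sigma$. Then
$\Sigma$ contains every $(-2)$-curve of $X$.
\end{lemma}
\begin{proof}
Any other $(-2)$-curve would be such a class $x$.
\end{proof}

\subsection{Divisors disjoint from a rational curve}
Call a nonzero section \emph{decomposable} if its divisor is a sum of two
nonzero effective divisors. The space $(R_+^2)_D$ is spanned by the
decomposable sections of $D$. The arguments of this subsection follow
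those of \cite[Section 5]{LL26}.

\begin{lemma}\label{lem:P}
A class lies in $P_S$ if and only if it is represented by an effective
divisor disjoint from $S$.
\end{lemma}
\begin{proof}
Let $N\in M_S\setminus\mathcal J_S$. If $N$ is base point free, a general
member of $|N|$ does not contain $S$, and it misses $S$ because
$N\cdot S=0$. Otherwise $N=nF+S'$ as in (F2). If $S'=S$, then
$N\cdot S=0$ gives $n=2$, which we have excluded. Hence $S'\ne S$, so
$F\cdot S=S'\cdot S=0$, and a general member again misses $S$. Thus every
generator of $P_S$ has a representative disjoint from $S$.

Conversely, an irreducible curve disjoint from $S$ is either a
$(-2)$-curve or has class in $M_S$. Its class is not in $\mathcal J_S$,
since $S$ is a base curve of those classes.
\end{proof}

\begin{proposition}\label{prop:orthogonal}
Let $S$ be a $(-2)$-curve and $D\ne0$ a class with $D\cdot S=0$. Then
$\mu(D)=1$ if $D\in\mathcal G_S$, and $\mu(D)=0$ otherwise.
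\end{proposition}
\begin{proof}
Consider the restriction map $H^0(D)\to H^0(S,\OO_S)=\C$. A nonzero
element of its kernel is divisible by $s_S$, and is decomposable because
$D\ne S$. Hence $\mu(D)\le1$, with equality precisely when the map is
nonzero but kills every decomposable section. A section has nonzero
restriction if and only if its divisor is disjoint from $S$. By
Lemma~\ref{lem:P}, such a section exists exactly when $D\in P_S$, and a
decomposable one exists exactly when $D$ is a sum of two nonzero elements
of $P_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
If $D$ is not nef, every member of $|D|$ contains a fixed $(-2)$-curve.
This gives~(1). Part~(2) follows from (F1), since the decomposable
sections of an elliptic pencil are the equations of its reducible fibers.
In part~(3) the curve $S$ exists by (F5), and
Proposition~\ref{prop:orthogonal} applies.
\end{proof}

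We also justify the list \eqref{eq:list}. Suppose that
$2F+S\in\mathcal J_S$ equals $N+N'$ with $N,N'\in M_S$. One summand, say
$N$, is orthogonal to $F$. By the Hodge index theorem it is a multiple of
$F$, and $N\cdot S=0$ forces $N=0$. So $\mathcal J_S$ is contained in the
Hilbert basis of $M_S$, and the classes \eqref{eq:list} lie in
$M_S\setminus\mathcal J_S$. Conversely, write an element of
$M_S\setminus\mathcal J_S$ as a sum of Hilbert basis elements. If at
least two summands belong to $\mathcal J_S$, group them in twos and
threes. If exactly one does, pair it with a summand from $\mathcal Q$.

\subsection{Three criteria for decomposability}
\begin{lemma}\label{lem:restriction}
Let $S$ be a $(-2)$-curve, and let $D=A+N$ with $A\ne0$ effective and
$0\ne N\in P_S$. If $H^0(A)\to H^0(S,\OO_S(A))$ is surjective, then
$\mu(D)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:P}, the class $N$ has a section $g$ without zeros on
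$S$. Then $gH^0(A)$ restricts onto $H^0(S,\OO_S(D))$, so
$H^0(D)=gH^0(A)+s_SH^0(D-S)$. Since $|D|$ has a reducible or nonreduced
member, $D\ne S$, and both summands lie in $R_+^2$.
\end{proof}

The next two criteria are of the Koszul type used in
\cite{AHL10,ACL21}.

\begin{lemma}\label{lem:koszul}
Let $D$ be ample, and let $B_1,B_2$ be disjoint nonzero effective
divisors with $H^1(D-B_1-B_2)=0$. Then $\mu(D)=0$. In particular, this
holds if $H^1(D-2F)=0$ for an elliptic pencil $F$.
\end{lemma}
\begin{proof}
The Koszul complex of $s_{B_1},s_{B_2}$ is exact, so the vanishing gives
\[
 H^0(D)=s_{B_1}H^0(D-B_1)+s_{B_2}H^0(D-B_2).
\]
Neither $B_i$ is ample, hence $D\ne B_i$. For the last assertion take two
distinct fibers.
\end{proof}

\begin{lemma}\label{lem:three}
Let $D$ be ample, and let $T,\Delta_1,\Delta_2$ be $(-2)$-curves with
$T\cdot\Delta_1=T\cdot\Delta_2=1$ and $\Delta_1\cdot\Delta_2=0$. If
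$H^1(D-T-\Delta_i)=0$ for $i=1,2$, then $\mu(D)=0$.
\end{lemma}
\begin{proof}
By the vanishing, $s_{\Delta_i}H^0(D-\Delta_i)$ restricts onto the space
of sections of $\OO_T(D)$ vanishing at $T\cap\Delta_i$. The two points
are distinct and $D\cdot T>0$, so these two spaces span
$H^0(T,\OO_T(D))$. Every section of $D$ is therefore a sum of
decomposable sections and a multiple of $s_T$.
\end{proof}

\section{Jacobian surfaces and surfaces with an involution}\label{sec:types}
From now on $\Aut(X)$ is finite and $\rho\ge5$.

\subsection{Lattices of type (I)}
Let $\Pic(X)\cong U\oplus W$, where $W$ is a root lattice and
$\delta(W)\le2$. Then $X$ has an elliptic pencil $F$ with a section $S$
such that the orthogonal complement of $F$ and $S$ is isomorphic to $W$.
The fiber components disjoint from $S$ are the simple roots of $W$. The
remaining components of reducible fibers are the classes $F-\theta$, with
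$\theta$ a highest root. The argument below is the one given in
\cite[Section 5]{LL26} for Kodaira dimension one.

\begin{proposition}\label{prop:typeI}
The $(-2)$-curves of $X$ are $S$ and the components of the reducible
fibers. If $D$ is nef and $\mu(D)\ne0$, then $D=F$ or $D\cdot S=0$. In
particular, $D$ is not ample.
\end{proposition}
\begin{proof}
Write a class as $x=m(2F+S)+bF-v$ with $v\in W$, so that $m=x\cdot F$ and
$b=x\cdot S$. Suppose that $x$ has nonnegative degree on $S$ and on all
fiber components. Then $m,b\ge0$ and $v$ lies in $m$ times the alcove.
Hence
\begin{equation}\label{eq:typeI}
 x^2=2m^2+2mb-|v|^2\ge2mb\ge0,
\end{equation}
and Lemma~\ref{lem:complete} proves the first assertion.

Now let $D\ne F$ be nef with $b=D\cdot S>0$. By (F5), the class $N=D-bF$
belongs to $M_S$. If $N=0$, then $\mu(D)=0$ by (F1). If $0\ne N\in P_S$,
apply Lemma~\ref{lem:restriction} with $A=bF$. In the remaining case
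$N=2F'+S$ with $F'\cdot S=1$. Inequality \eqref{eq:typeI} for $x=F'$
gives $F'\cdot F=0$, so $F'=F$. Then $S$ is a base curve of
$D=(b+2)F+S$, and again $\mu(D)=0$.
\end{proof}

\subsection{Lattices of type (II)}
By \cite[Section 4]{Nik83}, the surface $X$ has a non-symplectic
involution $\iota$ acting trivially on $\Pic(X)$. Its fixed locus is a
disjoint union
\[
 \Phi=C+R_1+\cdots+R_k,\qquad k=\frac{\rho-a}2,
\]
where the $R_i$ are $(-2)$-curves and $C$ is smooth of genus
$g=(22-\rho-a)/2\ge1$. The quotient $Y$ is a smooth rational surface; let
$\pi:X\to Y$ be the quotient map.

Call a $(-2)$-curve $\Delta$ \emph{ordinary} if it is not one of the
$R_i$. Such a curve is preserved by $\iota$, which acts on it with two
fixed points. Therefore $\Delta$ is the pullback of a curve on $Y$, and
\begin{equation}\label{eq:ordinary}
 \Delta\cdot\Phi=2.
\end{equation}
Any two classes pulled back from $Y$ have even intersection number.

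Let $F$ be an elliptic pencil with $F\cdot C>0$. Every fiber contains a
fixed point, so $\iota$ preserves every fiber. Thus $F$ is pulled back
from $Y$. An involution of a genus one curve has at most four fixed
points, and $C$ is not rational, so
\begin{equation}\label{eq:pencil}
 F\cdot\Phi\le4,\qquad F\cdot C\ge2.
\end{equation}

As in \cite{AHL10}, we use the eigenspaces of $\iota$. For a class $D$,
lift $\iota$ to an involution of $\OO_X(D)$. It acts by a sign over each
component of $\Phi$, and we choose the lift whose sign over $C$ is $+1$.
If all signs are $+1$, then $D$ is pulled back from $Y$.

\begin{proposition}[{\cite{AHL10}}]\label{prop:k0}
If $k=0$, the only ample class with $\mu(D)\ne0$ is $C$. One has
$\mu(C)=1$ for $\rho\le8$ and $\mu(C)=3$ for $\rho=9$.
\end{proposition}
\begin{proof}
Here $\pi^*:\Pic(Y)\to\Pic(X)$ is an isomorphism. The class
$C=\pi^*(-K_Y)$ has square $20-2\rho>0$ and is ample by
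\eqref{eq:ordinary}. Hence $Y$ is a del Pezzo surface of degree
$10-\rho$. The eigenspace decomposition reads
\[
 \Cox(X)=\Cox(Y)\oplus s_C\Cox(Y),\qquad s_C^2\in H^0(Y,-2K_Y).
\]
By \cite{BP04}, the ring $\Cox(Y)$ is minimally generated by the
equations of the $(-1)$-curves, together with two sections of $-K_Y$ when
$K_Y^2=1$. In particular $s_C^2\in\Cox(Y)_+^2$. So these generators and
$s_C$ generate $\Cox(X)$ minimally.
\end{proof}

\begin{proposition}\label{prop:k1}
If $k\ge1$, then $\mu(D)=0$ for every ample class $D$.
\end{proposition}
\begin{proof}
We first reduce to classes pulled back from $Y$, and then separate the
cases $k\ge2$ and $k=1$.

\medskip\noindent\textbf{Step 1. Reduction to a pullback.}
Suppose that the sign over some $R_i$ is $-1$. Then all invariant
sections of $D$ vanish on $R_i$, and all anti-invariant sections vanish
on $C$. These two curves are disjoint, so neither is ample, and
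$\mu(D)=0$. We may therefore assume that $D$ is pulled back from $Y$.
Then $D\cdot\Delta$ is even, and hence at least $2$, for every ordinary
curve $\Delta$.

\medskip\noindent\textbf{Step 2. The case $k\ge2$.}
The class $L=D-R_1-R_2$ has positive degree on each component of $\Phi$.
By \eqref{eq:ordinary} it has nonnegative degree on every ordinary curve,
so it is nef. If $L^2>0$, then (F1) and Lemma~\ref{lem:koszul} give
$\mu(D)=0$. Otherwise $L=nF$, where the pencil $F$ has positive degree on
$C$, $R_1$ and $R_2$. By \eqref{eq:pencil}, $F\cdot R_1=F\cdot R_2=1$.
Then $0<D\cdot R_1=n-2$, so the class
\[
 D-2F=(n-2)F+R_1+R_2
\]
has a reduced connected member. Now (F4) and Lemma~\ref{lem:koszul}
apply.

\medskip\noindent\textbf{Step 3. Intersections of curves when $k=1$.}
Put $T=R_1$. By Theorem~\ref{thm:nikulin} we have $\rho\le10$, so
$g=12-\rho\ge2$ and $C^2>0$. An ordinary curve $\Delta$ satisfies
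$\Delta\cdot T\le1$. Otherwise $\Delta+T$ would be a nonzero isotropic
class orthogonal to $C$. Put $G=C-T$. Then
\[
 G^2=2g-4\ge0,\qquad G\cdot T=2,\qquad
 G\cdot\Delta=2-2\,T\cdot\Delta\in\{0,2\},
\]
so $G$ is nef. Let $\Delta_1$ be an ordinary curve meeting $T$; thus
$G\cdot\Delta_1=0$. We claim that, for every ordinary curve
$\Delta\ne\Delta_1$,
\begin{enumerate}
\item[(a)] $\Delta_1\cdot\Delta\in\{0,2\}$;
\item[(b)] if $\Delta_1\cdot\Delta=2$ and $\Delta$ meets $T$, then
$\Delta_1+\Delta=G$.
\end{enumerate}
We know that $\Delta_1\cdot\Delta$ is even. Suppose first that $G^2\ge2$.
The projection of $\Delta$ to the negative definite space $G^\perp$ has
square $-2-(G\cdot\Delta)^2/G^2\ge-4$. The Cauchy--Schwarz inequality
gives $(\Delta_1\cdot\Delta)^2\le8$, proving~(a). If $\Delta$ meets $T$,
then $\Delta_1+\Delta$ lies in $G^\perp$ and has negative square, so
$\Delta_1\cdot\Delta=0$.

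Suppose next that $G^2=0$. Then $G\cdot C=2$, so (F1) and
\eqref{eq:pencil} show that $G$ is an elliptic pencil. The curve
$\Delta_1$ is a component of one of its fibers. If $\Delta$ is
horizontal, then $\Delta_1\cdot\Delta\le G\cdot\Delta=2$. If $\Delta$ is
vertical, which happens exactly when it meets $T$, then
$\Delta_1\cdot\Delta\le2$, with equality only if $\Delta_1+\Delta$ is a
fiber. The claim follows.

\medskip\noindent\textbf{Step 4. Vanishing when $k=1$.}
Put $L=D-T-\Delta_1$. It has positive degree on $T$, and its degree
$D\cdot\Delta_1+1$ on $\Delta_1$ is positive and odd. By (a), (b) and
Step~1, either $L$ is nef, or $L\cdot\Delta=-1$ for an ordinary curve
$\Delta$ with $\Delta_1+\Delta=G$. In the first case put $L'=L$. In the
second put
\[
 L'=L-\Delta=D-C.
\]
This class has positive degree on $T$, and nonnegative degree on ordinary
curves by \eqref{eq:ordinary}. Its degree on $\Delta_1$ is
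$D\cdot\Delta_1-1$. In both cases $L'$ is nef, $L'\cdot\Delta_1$ is odd,
and $H^1(L)\cong H^1(L')$ by (F3). Since $C^2>0$, every elliptic pencil
meets $C$ and is pulled back from $Y$, so it has even degree on
$\Delta_1$. Thus $L'$ is not a multiple of a pencil, and (F1) gives
\[
 H^1(D-T-\Delta_1)=0.
\]

By Lemma~\ref{lem:three}, it remains to find two disjoint ordinary curves
meeting $T$. For $U\oplus A_1^{\rho-2}$, there is a Jacobian fibration
with $\rho-2\ge3$ reducible fibers. The involution preserves the zero
section and every fiber, so it fixes the zero section pointwise. Hence
the zero section is $T$, and we take the identity components of two
reducible fibers. For $U(2)\oplus D_4$, a primitive isotropic vector of
$U(2)$ gives a fibration with a fiber of type $I_0^*$. The involution
preserves all five components. It has four fixed points on the central
one, which is therefore $T$, and we take two of the other components.
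\end{proof}

\section{The seven exceptional lattices}\label{sec:seven}
\subsection{Rational curves}
The configurations of $(-2)$-curves for the lattices of type~(III) are
known; see \cite{Nik83,Rou22}. We derive them in the coordinates needed
for the proof. The following lemma is the first step of Vinberg's
algorithm \cite{Vin75}.

\begin{lemma}\label{lem:vinberg}
Let $h\ne0$ be nef, and let $r$ be a class with $r^2=-2$ such that
$r\cdot h$ is the least positive value taken by $h$ on $\Pic(X)$. If $r$
has nonnegative degree on all $(-2)$-curves orthogonal to $h$, then $r$
is the class of a $(-2)$-curve.
\end{lemma}
\begin{proof}
By Riemann--Roch, $r=\Delta+Z$, where $\Delta$ is an irreducible curve
with $\Delta\cdot h>0$ and $Z$ is effective with $Z\cdot h=0$. Each
component of $Z$ is a $(-2)$-curve or is proportional to $h$. Hence
$r\cdot Z\ge0$, and also $Z^2\le0$. From
\[
 -2\le\Delta^2=-2-2\,r\cdot Z+Z^2
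\]
we get $r\cdot Z=Z^2=0$. Thus $Z$ is proportional to $h$ and orthogonal
to $r$, so $Z=0$.
\end{proof}

In $\langle2n\rangle\oplus W$, let $h$ generate the first summand. In
$U(m)\oplus W$, let $e,f$ be isotropic generators of the first summand,
with $e\cdot f=m$. After acting by $\pm1$ and the Weyl group, we may
assume that $h$, respectively $e$, is nef. We may also assume that the
$(-2)$-curves orthogonal to it are the simple roots of $W$, together with
the classes $e-\theta$ in the second case. Realize $D_4$ as the set of
vectors in $\Z^4$ with even coordinate sum. Its simple roots and highest
root are
\begin{gather*}
 a_1=(1,-1,0,0),\qquad a_2=(0,0,1,-1),\qquad a_3=(0,0,1,1),\\
 c=(0,1,-1,0),\qquad \theta=(1,1,0,0).
\end{gather*}

\subsection{Three families with elliptic pencils}
\begin{proposition}\label{prop:four}
If $\Pic(X)\cong\langle4\rangle\oplus D_4$, then $\mu(D)=0$ for every
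ample class $D$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:vinberg}, $c'=h-(2,1,1,0)$ is a $(-2)$-curve. It is
disjoint from $c$ and meets each $a_i$ once. The five curves
$c,c',a_1,a_2,a_3$ are linearly independent, so their dual cone is
simplicial. Two of its edges are orthogonal to a configuration $D_4$ and
have positive square. The other three are spanned by the elliptic pencils
$c+c'+a_i+a_j$. All five edges have positive degree on $c+c'+\sum a_i$,
which has square $2$. Hence the dual cone lies in the closed positive
cone, and Lemma~\ref{lem:complete} shows that there are no other
$(-2)$-curves. Moreover, an isotropic nef class spans an edge, so it is
orthogonal to $c$.

Put $L=D-c-c'$. It has degree at least $3$ on $c$ and $c'$, and at least
$-1$ on each $a_i$. Let $L'$ be obtained from $L$ by subtracting those
$a_i$ on which $L$ has degree $-1$. Then $L'$ is nef and nonzero, and
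$H^1(L)\cong H^1(L')$ by (F3). If $L'\ne L$, then $L'$ has degree $1$ on
some $a_i$, so it is primitive. If $L'=L$, then $L'\cdot c>0$, so it is
not isotropic. In both cases $H^1(L')=0$ by (F1), and
Lemma~\ref{lem:koszul} applies to $c$ and $c'$.
\end{proof}

\begin{proposition}\label{prop:eight}
If $\Pic(X)\cong\langle8\rangle\oplus D_4$ or $U(4)\oplus D_4$, then
$\mu(D)=0$ for every ample class $D$.
\end{proposition}
\begin{proof}
In the first case put $s=3$ and $F=h-2\theta$. In the second put $s=4$,
$a_4=e-\theta$ and $F=e+f-2\theta$. Then $F^2=F\cdot a_i=0$ and
$F\cdot c=2$. By Lemma~\ref{lem:vinberg}, the classes $b_i=F-a_i$, for
$1\le i\le s$, are $(-2)$-curves. So $F$ is an elliptic pencil with
fibers $a_i+b_i$, and $c$ meets each $a_i$ and each $b_i$ once.

The classes $a_i-b_i$ have square $-8$ and are orthogonal to one another,
to $c$ and to $F$. For a class $x$ with $m=x\cdot F$, it follows that
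\[
 x^2=\frac{m^2}2+m\,(x\cdot c)
     -\frac18\sum_{i=1}^s(x\cdot a_i-x\cdot b_i)^2.
\]
If $x$ has nonnegative degree on $c$ and on all $a_i,b_i$, then
$|x\cdot a_i-x\cdot b_i|\le m$. Since $s\le4$, we obtain
\begin{equation}\label{eq:eight}
 x^2\ge(x\cdot F)(x\cdot c)\ge0.
\end{equation}
By Lemma~\ref{lem:complete} there are no other $(-2)$-curves.

Suppose that $D\cdot F\ge3$. Interchanging the names of $a_i$ and $b_i$
where necessary, assume that $D\cdot b_i\ge2$ for all $i$. The class
$L=D-c-a_i$ has degree at least $-1$ on $b_i$ and nonnegative degree on
all other $(-2)$-curves. Put $L'=L$ if $L$ is nef, and
$L'=L-b_i=D-c-F$ otherwise. Then $L'$ is nef and has positive degree on
both $c$ and $F$. By \eqref{eq:eight}, (F1) and (F3), $H^1(L)=0$. Now
apply Lemma~\ref{lem:three} to $c,a_1,a_2$.

If $D\cdot F\le2$, then $D$ has degree $1$ on every $a_i$ and $b_i$.
Hence $D-c$ is orthogonal to all these curves, and $D=c+tF$ for an
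integer $t$. Since $D\cdot c=2t-2>0$, the class $D-2F=c+(t-2)F$ has a
reduced connected member. We conclude by (F4) and
Lemma~\ref{lem:koszul}.
\end{proof}

\subsection{Four families of double planes}
\begin{lemma}\label{lem:weyl}
For each lattice in the following table, $X$ has an ample class $H$ with
$H^2=2$. Every $(-2)$-curve has $H$-degree $1$ or $2$, and their numbers
are as indicated. A $(-2)$-curve of degree $2$ has even intersection with
every class.
\begin{center}
\begin{tabular}{c|cccc}
$\Pic(X)$ & $\langle16\rangle\oplus D_4$ & $U(3)\oplus A_2^2$ &
$\langle6\rangle\oplus A_2^2$ & $U(4)\oplus A_1^3$\\ \hline
degree $1$ & $8$ & $12$ & $8$ & $0$\\
degree $2$ & $0$ & $0$ & $2$ & $24$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
In each case we list classes that are $(-2)$-curves, either by our choice
of marking or by Lemma~\ref{lem:vinberg}. We then check the hypothesis of
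Lemma~\ref{lem:complete}, so below $x$ is a class of nonnegative degree
on the listed curves. Ampleness of $H$ follows from (F5).

\smallskip\noindent\textbf{The lattice $\langle16\rangle\oplus D_4$.}
Put $H=h-(3,2,1,0)$. It has degree $1$ on each simple root. The curves
$a_1,a_2,a_3,H-c$ are pairwise disjoint; call them
$\Delta_1,\ldots,\Delta_4$. The list consists of the $\Delta_i$ and the
$H-\Delta_i$. Put $u=x\cdot H$, $p_i=x\cdot\Delta_i$ and $p=\sum p_i$, so
that $0\le p_i\le u$. The class $H+\frac12\sum\Delta_i$ has square $4$
and is orthogonal to every $\Delta_i$. Hence
\[
 4x^2=\Bigl(u+\frac p2\Bigr)^2-2\sum p_i^2
 \ge\Bigl(u+\frac p2\Bigr)^2-2up=\Bigl(u-\frac p2\Bigr)^2.
\]

\smallskip\noindent\textbf{The lattice $U(3)\oplus A_2^2$.}
Let $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ be the simple roots of the
two summands $A_2$, with highest roots $\theta_1,\theta_2$. Put
\[
 \alpha_0=e-\theta_1,\qquad \beta_0=e-\theta_2,\qquad
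 H=e+f-\theta_1-\theta_2.
\]
The list consists of $\alpha_i,\beta_i,H-\alpha_i,H-\beta_i$ for
$0\le i\le2$, all of degree $1$. Put $u=x\cdot H$, $m=x\cdot e$,
$p_i=x\cdot\alpha_i$ and $q_i=x\cdot\beta_i$. Then $0\le p_i,q_i\le u$
and $\sum p_i=\sum q_i=m$. Therefore
\begin{equation}\label{eq:A2}
 3x^2=2mu-\sum p_i^2-\sum q_i^2\ge0.
\end{equation}
The equality is checked by comparing the two bilinear forms on the
spanning set $H,\alpha_i,\beta_i$.

\smallskip\noindent\textbf{The lattice $\langle6\rangle\oplus A_2^2$.}
Embed it in the preceding lattice by $h=e+f$. Its image is
$(e-f)^\perp$, which contains $H$. The list consists of the eight curves
$\alpha_i,\beta_i,H-\alpha_i,H-\beta_i$ with $i=1,2$, and the two curves
$C_j=h-2\theta_j$ of degree $2$. Every class $y\in(e-f)^\perp$ satisfies
\[
 y\cdot C_1=2y\cdot\alpha_0=2y\cdot(H-\beta_0),\qquad
 y\cdot C_2=2y\cdot\beta_0=2y\cdot(H-\alpha_0).
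\]
This proves the evenness assertion and shows that \eqref{eq:A2} applies
to $x$.

\smallskip\noindent\textbf{The lattice $U(4)\oplus A_1^3$.}
All intersection numbers are even. Let $r_1,r_2,r_3$ generate the
summands $A_1$ and put $H=e+f-r_1-r_2-r_3$. For the form divided by $2$,
the vector $H$ is characteristic and has square $1$. Its orthogonal
complement is thus even and negative definite, of rank $4$ and
determinant $4$, so it is $D_4$. Hence $\Pic(X)=\Z H\oplus D_4(2)$. We
choose the marking so that $H$ is nef, and note that no root is
orthogonal to $H$. The list consists of the $24$ classes
\[
 \Delta_\alpha=H-\alpha,\qquad \alpha\text{ a root of }D_4,
\]
all of degree $2$. Write $x=dH-(v_1,v_2,v_3,v_4)$. Then $|v_i|+|v_j|\le d$
for $i\ne j$. With $w=\max|v_i|$ we get
$\sum v_i^2\le w^2+3\min\{w,d-w\}^2\le d^2$, so
$x^2=2d^2-2\sum v_i^2\ge0$.
\end{proof}

By (F2), the class $H$ is base point free. It defines a double cover
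$X\to\PP^2$ branched along a smooth sextic. The covering involution
$\sigma$ acts on $\Pic(X)$ by $\sigma x=(x\cdot H)H-x$. It preserves no
$(-2)$-curve, so each $(-2)$-curve maps isomorphically onto a line or a
smooth conic. The lines so obtained are the tritangent lines of the
sextic. Each of them is the image of two curves of degree $1$.

\begin{proposition}\label{prop:planes}
For the lattices of Lemma~\ref{lem:weyl}, one has $\mu(D)=0$ for every
ample class $D\ne H$. Moreover, $\mu(H)=0$ for
$\langle16\rangle\oplus D_4$ and $\mu(H)=3$ for $U(4)\oplus A_1^3$. For
the other two lattices, $\mu(H)=1$ if the tritangent lines are
concurrent, and $\mu(H)=0$ otherwise.
\end{proposition}
\begin{proof}
We reduce first to the multiples of $H$, and then to $H$ itself.

\medskip\noindent\textbf{Step 1. The sets $\mathcal J_S$ are empty.}
Suppose that $X$ has an elliptic fibration with a section. Its
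Mordell--Weil group is finite, because $\Aut(X)$ is. By the Shioda--Tate
formula, $\Pic(X)$ contains $U\oplus W'$ with finite index, where $W'$ is
a root lattice of rank $\rho-2$. Hadamard's inequality gives
$|\det\Pic(X)|\le2^{\rho-2}\le16$. But the four determinants have
absolute values $64$, $81$, $54$ and $128$. Hence $\mathcal J_S$ is empty
and $M_S\subset P_S$ for every $(-2)$-curve $S$.

\medskip\noindent\textbf{Step 2. Classes not proportional to $H$.}
Let $t$ be the minimum of $(D\cdot\Delta)/(H\cdot\Delta)$ over all
$(-2)$-curves $\Delta$, attained at $S$. By Lemma~\ref{lem:weyl} it is a
positive integer, and $N=D-tH$ lies in $M_S$. The curve $S$ maps
isomorphically onto a line or a conic, so $H^0(tH)$ restricts onto
$H^0(S,\OO_S(tH))$. If $N\ne0$, then Lemma~\ref{lem:restriction} gives
$\mu(D)=0$.

\medskip\noindent\textbf{Step 3. The classes $tH$ with $t\ge2$.}
The ring $\bigoplus_tH^0(tH)$ is generated by $H^0(H)$ and one
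anti-invariant section of degree $3H$. So only $t=3$ needs attention. For
$U(4)\oplus A_1^3$, choose roots with $\alpha+\beta+\gamma=0$. The member
$\Delta_\alpha+\Delta_\beta+\Delta_\gamma$ of $|3H|$ is not preserved by
$\sigma$, since $\sigma\Delta_\alpha=\Delta_{-\alpha}$. Its equation is
therefore a decomposable section outside the hyperplane $\Sym^3H^0(H)$,
and $\mu(3H)=0$. For the other three lattices there are two disjoint
curves $\Delta,\Delta'$ of degree $1$. The class
\[
 3H-\Delta-\Delta'=H+\sigma\Delta+\sigma\Delta'
\]
has a reduced connected member, so $\mu(3H)=0$ by (F4) and
Lemma~\ref{lem:koszul}.

\medskip\noindent\textbf{Step 4. The class $H$.}
The decomposable sections of $H$ are the equations of the tritangent
lines, and $\mu(H)$ is the codimension of their span in
$H^0(H)\cong\C^3$. For $U(4)\oplus A_1^3$ there are no such lines. In the
other cases there are at least four. Their equations span a plane if the
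lines are concurrent, and the whole space otherwise. For
$\langle16\rangle\oplus D_4$ concurrency is impossible: a point of
$\PP^2$ has at most two preimages, which cannot meet all three of the
disjoint curves $a_1,a_2,a_3$.
\end{proof}

\begin{remark}\label{rem:concurrent}
By \cite{AS08}, a very general double plane
\[
 y^2=x_2^6+f_3(x_0,x_1)\,x_2^3+f_6(x_0,x_1),
\]
where $f_i$ is a form of degree $i$, has Picard lattice
$U(3)\oplus A_2^2$. The right side is a square on each of the six lines
$f_3^2=4f_6$, and these lines pass through $(0:0:1)$. The Cox ring of
this surface thus has a generator of degree $H$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
By Theorem~\ref{thm:nikulin} there are three types of lattices. Type~(I)
is covered by Proposition~\ref{prop:typeI}, type~(II) by
Propositions~\ref{prop:k0} and~\ref{prop:k1}, and type~(III) by
Propositions~\ref{prop:four}, \ref{prop:eight} and~\ref{prop:planes}.
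\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorems~\ref{thm:boundary} and~\ref{thm:ample}, the listed sections
map to a basis of $R_+/R_+^2$. The ring $R$ is positively graded by the
degree with respect to an ample class, so the graded Nakayama lemma shows
that they generate it minimally.
\end{proof}

\section{Two families: explicit generator degrees}\label{sec:examples}
We illustrate Corollary~\ref{cor:main} in Picard numbers eighteen and
five. Let $\omega_1,\ldots,\omega_8$ be the fundamental weights of $E_8$
in Bourbaki's numbering, and put $\lambda=\omega_1$ and $\nu=\omega_2$.
Primes indicate the second summand of $E_8^2$.

\begin{corollary}
Let $\Pic(X)\cong U\oplus E_8^2$, with $F$ and $S$ as in
Proposition~\ref{prop:typeI}, and put $J=2F+S$. Then $\Cox(X)$ has $23$
minimal generators. They are the equations of the nineteen $(-2)$-curves
and one section in each of the degrees
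\[
 2J-\lambda-\lambda',\qquad 3J-\nu-\nu',\qquad
 6J-3\lambda-2\nu',\qquad 6J-2\nu-3\lambda'.
\]
\end{corollary}
\begin{proof}
The pencil $F$ has two reducible fibers, so $\mu(F)=0$. By
Propositions~\ref{prop:orthogonal} and~\ref{prop:typeI}, it suffices to
find $\mathcal G_S$. We have $\mathcal J_S=\{J\}$, and $M_S$ consists of
the classes $mJ-v-v'$ in which $v,v'$ are dominant weights of level at
most $m$. Here the level of $v$ is $\langle v,\theta\rangle$, and the
levels of $\omega_1,\ldots,\omega_8$ are $2,3,4,6,5,4,3,2$.

Write $v\le w$ if $w-v$ is a nonnegative combination of simple roots. The
inverse Cartan matrix of $E_8$ gives
\[
 \omega_8\le\lambda\le\nu\le2\lambda,\quad \omega_7\le\nu,\quad
 \omega_3,\omega_6\le2\lambda,\quad \omega_5\le\lambda+\nu,\quad
 \omega_4\le2\nu.
\]
Thus, for $m\ge2$, every dominant weight of level at most $m$ is bounded
above by some $i\lambda+j\nu$ with $i,j\ge0$ and $2i+3j=m$. The
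nonnegative solutions of $2i+3j=2i'+3j'$ are generated by
\[
 (i,j;i',j')=(1,0;1,0),\quad(0,1;0,1),\quad(3,0;0,2),\quad(0,2;3,0).
\]
Hence $P_S$ is generated by the sixteen simple roots and the four classes
in the statement. The weights $3\lambda$ and $2\nu$ are incomparable, so
a comparison of degrees on $F$ shows that none of the four classes is
redundant.
\end{proof}

\begin{corollary}
Let $\Pic(X)\cong U(4)\oplus A_1^3$. Then $\Cox(X)$ has $27$ minimal
generators: the equations of the $24$ curves $\Delta_\alpha$ and a basis
of $H^0(H)$.
\end{corollary}
\begin{proof}
All sets $\mathcal J_S$ are empty. By Theorem~\ref{thm:boundary}, a
non-ample nef generator degree must therefore belong to the Hilbert basis
of the nef cone. Up to the Weyl group of $D_4$, a nef class is $dH-v$
with $v\in D_4$ dominant and $v_1+v_2\le d$. A dominant weight lies in
$D_4$ exactly when its coefficients at the three end nodes have the same
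parity. So these classes are generated by
\begin{gather*}
 H,\qquad 2H-(2,0,0,0),\qquad 2H-(1,1,1,\pm1),\\
 2H-\theta,\qquad 3H-(2,1,1,0).
\end{gather*}
The three classes following $H$ are elliptic pencils. Each has three
reducible fibers of the form $\Delta_\alpha+\Delta_\beta$, and so
contributes no generator. The last two classes are orthogonal to
$S=\Delta_\theta$, and they split in $P_S$:
\begin{align*}
 2H-\theta&=\Delta_{(1,0,1,0)}+\Delta_{(0,1,-1,0)},\\
 3H-(2,1,1,0)&=\Delta_{(1,0,1,0)}+(2H-\theta).
\end{align*}
Thus the only nef generator degree is $H$, and $\mu(H)=3$ by
Theorem~\ref{thm:ample}.
\end{proof}

\end{document}
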